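\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Construction}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\UU}{\mathcal U}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\HFL}{\widehat{HFL}}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\title{The top terms of the knot Floer homology of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ni showed that the top Alexander grading of the knot Floer homology of a link in a homology 3--sphere records the maximal Euler characteristic of a Seifert surface. We prove that, for a link with $m$ nontrivial components, the group $k$ steps below the top is at least $\binom mk$ times as large as the top group. Hence the top $m+1$ groups are all nonzero. Both the constants and the range are optimal. The inequality holds at every face of the link Floer polytope, and for Seifert surfaces in any closed 3--manifold. For nonsplit links we also obtain a lower bound in all gradings, from a categorification of the multivariable Alexander polynomial itself.
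\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology, due to Ozsv\'ath and Szab\'o \cite{OSknot} and to Rasmussen \cite{Ra}, assigns to a null-homologous oriented link a sequence of groups indexed by the Alexander grading. A basic problem is to decide which of these groups are nonzero, and how large they must be.

Ozsv\'ath and Szab\'o \cite{OSgenus} located the highest nonzero group for knots in $S^3$. Ni \cite[Theorem 1.1]{Ni06} did so for every oriented link $L$ in an integral homology 3--sphere $Z$:
\begin{equation}\label{eq:Ni}
\max\{\,i\mid \HFK(Z,L,i)\ne0\,\}=\frac{|L|-\chi(L)}2 .
\end{equation}
Here $|L|$ is the number of components, and $\chi(L)$ is the largest Euler characteristic of a Seifert surface. We use coefficients in $\F=\mathbb Z/2$ throughout. By work of Juh\'asz \cite{Ju08}, (\ref{eq:Ni}) holds over $\F$ too.

We will show that the top group forces a whole block of groups below it. Call a component of $L$ \emph{trivial} if it bounds a disk disjoint from the other components. Our main result is:

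\begin{thm}\label{main}
Suppose $L$ is an oriented link with $m$ nontrivial components in a homology 3--sphere $Z$, and let $N=(|L|-\chi(L))/2$. Then for every Maslov grading $d$ and every $k\ge0$,
$$\dim\HFK_{d-k}(Z,L,N-k)\ \ge\ \binom mk\dim\HFK_d(Z,L,N).$$
In particular, $\HFK(Z,L,i)\ne0$ whenever $N-m\le i\le N$.
\end{thm}

\begin{rem}
Neither the constants nor the range can be improved. For the $n$--component torus link $T(np,n(p+1))$, $p\ge2$, the group in grading $N-k$ has dimension exactly $\binom nk$ for all $k<np$ (Proposition~\ref{torus}). The nonvanishing statement holds over $\mathbb Z$ as well, by the universal coefficient theorem.
\end{rem}

Earlier work concerns mainly the case $k=1$. Baldwin and Vela-Vick \cite{BVV} proved that the next-to-top group of a nontrivial fibred knot is nonzero, and recorded Sivek's question whether it is always at least as large as the top group. Binns and Dey \cite{BD} obtained the lower bound $|L|$ for nontrivial fibred links in rational homology spheres. After partial results of Ni \cite{Ni22}, Binns--Wan \cite{BW} and Zhu \cite{Zhu}, Jiajun Wang \cite{JW} answered Sivek's question for knots in $S^3$, in each Maslov grading and over any field. He also deduced binomial bounds for connected sums of knots from the K\"unneth formula. The case $Z=S^3$, $|L|=1$ of Theorem~\ref{main} is his theorem over $\F$. Our proof does not use it.

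Theorem~\ref{main} is a special case of a statement about link Floer homology \cite{OSlink}. Write $L=K_1\cup\dots\cup K_n$ and
$$\PP_L=\sum_{d,\,a}\dim\HFL_d(Z,L,a)\;q^d\,t_1^{a_1}\cdots t_n^{a_n}.$$
For $h\in\mathbb Z^n$, let $\PP_L^h$ be the sum of the nonzero terms for which $h\cdot a$ is maximal. Inequalities between polynomials are always meant coefficient by coefficient.

\begin{thm}\label{faces}
Suppose $L$ is an oriented link in a homology 3--sphere and $h\in\mathbb Z^n$. Let $I$ be the set of $i$ such that $h_i\ne0$ and $K_i$ is nontrivial. Then
$$\PP_L\ \ge\ \PP_L^h\prod_{i\in I}\bigl(1+(qt_i)^{-\sgn h_i}\bigr).$$
\end{thm}

Let $B^*$ be the dual unit ball of the Thurston norm of the exterior of $L$. If $L$ has no trivial components, the convex hull of the support of $\HFL$ is $\frac12B^*+[-\frac12,\frac12]^n$, by Ozsv\'ath--Szab\'o \cite{OSnorm} and Ni \cite{Ni09}. Theorem~\ref{faces} shows that all $2^n$ corners of the cube centred at any vertex of $\frac12B^*$ lie in the support, including those in the interior of the convex hull.

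For Seifert surfaces no assumption on the ambient manifold is needed.

\begin{thm}\label{anyY}
Suppose $F$ is a Seifert surface, without closed components, for an oriented link $L$ in a closed connected oriented 3--manifold $Y$. Let $N=(|L|-\chi(F))/2$, and let $m$ be $|L|$ minus the number of disk components of $F$. Then for every $k\ge0$,
$$\dim\HFK(Y,L,[F],N-k)\ \ge\ \binom mk\dim\HFK(Y,L,[F],N).$$
\end{thm}

For nonsplit links the method also gives information far from the top.

\begin{thm}\label{global}
Suppose $L$ is a nonsplit link with $n\ge2$ components in a homology 3--sphere $Z$. There is a polynomial $W\ge0$ in $q^{\pm1}$ and the $t_i^{\pm1/2}$ such that
$$\PP_L\ \ge\ W\prod_{i=1}^n\bigl(1+(qt_i)^{-1}\bigr).$$
Moreover, $W|_{q=-1}$ is the multivariable Alexander polynomial $\Delta_L$ up to a unit, and the Newton polytope of $W$ in the variables $t_i$ is a translate of $\frac12B^*$. Hence
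$$\dim\HFL(Z,L)\ \ge\ 2^n\max\bigl\{\,\|\Delta_L\|,\ \#\{\text{vertices of }B^*\}\,\bigr\},$$
where $\|\Delta_L\|$ is the sum of the absolute values of the coefficients.
\end{thm}

The Euler characteristic of $\HFL$ is $\Delta_L\prod(1-t_i^{-1})$ up to a unit. So terms which cancel when this product is expanded are still present in homology.

The proofs use the two maps which count disks crossing the basepoints of a component. Ordinarily these maps commute on homology, because two boundary degenerations cancel. We deform the coefficients so that the cancellation fails. The deformation can only shrink the homology, and it can be chosen to preserve the top group. When the surface joins two components of $L$, we twist along an arc in it. When the surface has connected boundary, we use a nonabelian local system of rank two, which we define only in the top two gradings.

Several ingredients have precedents. The basepoint maps appear in \cite{BL,Sa}, and the Clifford relations which they satisfy when a component carries several pairs of basepoints are studied in \cite{LC}. Weighting disks by an arc is the twisted form of Ni's homological action \cite{Ni14}. Ghiggini and Honda \cite{GH} found that twisting removes a similar cancellation for Giroux torsion. Local systems of higher rank are used in Lagrangian Floer theory, for instance in \cite{Ko}. The polynomial $W$ should be compared with Donghao Wang's monopole categorification of the Milnor--Turaev torsion \cite{DW}.

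Section~\ref{sec:2} recalls what we need about link Floer homology, twisted coefficients and surface decompositions.

Section~\ref{sec:3} contains the two deformations.

In Section~\ref{sec:4} we combine them and prove the theorems above.

In Section~\ref{sec:5} we show that the bounds are sharp, using torus links.

\section{Preliminaries}\label{sec:2}

\subsection{Link Floer homology}

Let $L=K_1\cup\dots\cup K_n$ be an oriented link in a closed connected oriented 3--manifold $Y$. Let $X$ be its exterior, $T_i\subset\partial X$ the torus around $K_i$, and $\mu_i$ the meridian. Two meridional sutures on each $T_i$ make $X$ a balanced sutured manifold $Y(L)$, and $\HFL(Y,L)=SFH(Y(L))$ \cite{Ju06}. This group is graded by the relative Spin$^c$ structures, which form an affine space over $H_1(X)$.

Let $(\Sigma,\ba,\bb)$ be an admissible diagram for $Y(L)$. When convenient we collapse the boundary circles of $\Sigma$ to basepoints $z_i,w_i$. The components of $\Sigma-\ba$ are $D_1^\alpha,\dots,D_n^\alpha$, where $D_i^\alpha$ contains $z_i$ and $w_i$. Define $D_i^\beta$ similarly. We identify classes in $\pi_2(\x,\y)$ with their domains. By admissibility, only finitely many nonnegative classes have given multiplicities at the basepoints. For $\phi\in\pi_2(\x,\y)$,
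\begin{equation}\label{eq:spinc}
\mathfrak s(\x)-\mathfrak s(\y)=\sum_i\bigl(n_{z_i}(\phi)-n_{w_i}(\phi)\bigr)\mu_i .
\end{equation}

If $Y$ is a homology sphere, then $\mathfrak s$ is the Alexander multigrading, and the Maslov grading drops by $\operatorname{ind}(\phi)-2\sum n_{w_i}(\phi)$ along $\phi$. In this case put $u_i=qt_i$. For other $Y$ we ignore the Maslov grading: we put $q=1$, regard $\PP_L$ as a formal sum of Spin$^c$ structures, and let $u_i$ be translation by $\mu_i$. In both cases the differential has degree $q^{-1}$. An index one class which crosses only the basepoint $z_i$, once, has degree $u_i^{-1}$. For $w_i$ the degree is $u_i$. We write $\PP(C)$ for the Poincar\'e polynomial of the homology of a complex $C$.

Given a Seifert surface $F$, let $\HFK(Y,L,[F],i)$ be the part of $\HFL(Y,L)$ where $\langle c_1(\mathfrak s),[F]\rangle=2i$. Here $c_1$ is taken relative to the meridional trivialization on $\partial X$. Up to an overall shift of Maslov grading, this is the knot Floer homology of \cite{OSknot,Ni06}. (See \cite[Theorem 1.1]{OSlink}, whose proof takes place on the Heegaard diagram and applies to any $Y$.) In a homology sphere it is obtained by setting all $t_i$ equal.

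We will use three more facts about links in homology spheres.
\begin{itemize}
\item If $n\ge2$, then $\PP_L|_{q=-1}=\Delta_L\prod(1-t_i^{-1})$ up to a unit \cite{OSlink,FJR}.
\item If $X$ is irreducible and $\partial X$ is incompressible, then the Newton polytope of $\PP_L$ is $\frac12B^*+[-\frac12,\frac12]^n$ \cite{OSnorm,Ni09,Ju08}.
\item Suppose $Z=Z_0\#\cdots\#Z_l$, and $L$ is the union of nonempty links $L_j\subset Z_j$, $1\le j\le l$. Then, up to a power of $q$,
\begin{equation}\label{eq:split}
\PP_L=(1+q^{-1})^{l-1}\,\PP\bigl(\widehat{CF}(Z_0)\bigr)\prod_j\PP_{L_j},
\end{equation}
and $\PP(\widehat{CF}(Z_0))$ equals $\pm1$ at $q=-1$ \cite{OSlink,Ju06}.
\end{itemize}

\subsection{Twisted coefficients}

Consider an admissible diagram of a balanced sutured manifold $M$. Let $\eta$ be a relative 1--cycle in $(\Sigma,\partial\Sigma)$ in general position. For a class $\phi$, let $\partial_\alpha\phi$ be the part of the boundary of its domain which lies on $\ba$, and put $\eta(\phi)=\partial_\alpha\phi\cdot\eta$. Weighting each class by $s^{\eta(\phi)}$ gives a complex over $\F[s^{\pm1}]$. Its homology over the field $\F(s)$ is sutured Floer homology with twisted coefficients. It depends only on the sutured manifold and on $[\eta]\in H_1(M,\partial M)$; see \cite{GH,Ni14,AL}. For $M=Y(L)$ we denote its Poincar\'e polynomial by $\PP_{L,\eta}$.

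\begin{lem}\label{semi}
Let $\Bbbk$ be a field, and let $C$ be a finitely generated free graded complex over $\Bbbk[s^{\pm1}]$ or $\Bbbk[s]$, where $s$ has degree zero. Let $C'$ be its specialization at $s=1$ or $s=0$, respectively. Then
$$\PP(C')=\PP\bigl(C\otimes\Bbbk(s)\bigr)+(1+q^{-1})f\qquad\text{for some }f\ge0 .$$
In particular, $\PP_L\ge\PP_{L,\eta}$.
\end{lem}

\begin{proof}
The rank of a matrix cannot increase under specialization. Let $f$ record the drop in the rank of the differential in each grading.
\end{proof}

\subsection{Decomposing surfaces}

We follow \cite{Ju08}. All our decomposing surfaces $S\subset(M,\gamma)$ satisfy the hypotheses of \cite[Theorem 1.3]{Ju08}. That is, $S$ has no closed components, and in each component of $R(\gamma)$ the closed curves of $\partial S$ are parallel, coherently oriented and boundary-coherent. (Curves which are homologically nontrivial in $R(\gamma)$ are boundary-coherent.) Let $M_S$ be the decomposed sutured manifold. Let $O_S$ be the set of \emph{outer} Spin$^c$ structures, those represented by a unit vector field which never equals the negative normal of $S$.

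\begin{thm}[{Juh\'asz \cite[Sections 4--8]{Ju08}}]\label{juhasz}
One can isotope the curves of $\partial S$ which miss the sutures, without changing $M_S$ or $O_S$, so that the following hold.
\begin{enumerate}
\item There is an admissible diagram $(\Sigma,\ba,\bb)$ with a subsurface $P\subset\Sigma$ which describes $S$ in the following sense. Each component of $\partial P$ is a polygon, and $P\cap\partial\Sigma$ is the set of vertices. The edges lie alternately in two sets $A,B$ with $A\cap\bb=B\cap\ba=\emptyset$, and
$$S=(P\times\tfrac12)\cup(A\times[\tfrac12,1])\cup(B\times[0,\tfrac12]).$$
\item In any such diagram, $\mathfrak s(\x)\in O_S$ if and only if $\x\cap P=\emptyset$.
\item Remove $P$ from $\Sigma$, and glue in two copies $P_A,P_B$ of $P$ along $A$ and $B$ respectively. Call the result $\Sigma'$, with projection $p\colon\Sigma'\to\Sigma$. Lift $\ba$ to curves missing $P_B$, and $\bb$ to curves missing $P_A$. This gives an admissible diagram for $M_S$. For a suitable diagram in (1), $p$ induces a bijection from the generators on $\Sigma'$ to the outer generators on $\Sigma$, and a bijection between the domains counted by the two differentials.
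\end{enumerate}
Moreover, a taut balanced sutured manifold can be reduced to a product by a sequence of such decompositions.
\end{thm}

Now let $M=Y(L)$. The \emph{depth} of a generator is $\dep(\x)=|\x\cap P|$. The class $\mathfrak s(\x)-\mathfrak s(\y)$ is represented by the difference of the gradient trajectories through $\x$ and $\y$. These meet $S$ exactly in $\x\cap P$ and $\y\cap P$. So the class $h_S\in H^1(X)$ dual to $S$ satisfies
\begin{equation}\label{eq:depth}
\dep(\y)-\dep(\x)=h_S\bigl(\mathfrak s(\x)-\mathfrak s(\y)\bigr),
\end{equation}
where we fix the sign convention in the duality by this formula. By \cite[Lemma 3.10]{Ju08}, $O_S$ is a level set of $h_S$. Let $\PP_S$ be the part of $\PP_L$ supported in $O_S$. Depths are nonnegative, so no term of $\PP_L$ lies above this level.

The next lemma is a form of the twisted decomposition theorem; compare \cite{Ma,AL}.

\begin{lem}\label{outer}
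Use the diagram of Theorem~\ref{juhasz}(3).
\begin{enumerate}
\item If $\eta$ is an integral combination of arcs in $P$ joining vertices, then the part of $\PP_{L,\eta}$ supported in $O_S$ is $\PP_S$.
\item If $Y(L)_S$ is taut, then this part is nonzero for every $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi=p(\phi')$ be a domain counted in the outer complex. In (1), let $\eta_A$ be the copy of $\eta$ in $P_A$. It misses the lifted $\beta$--curves and has its ends on $\partial\Sigma'$. Hence
$$\eta(\phi)=\partial_\alpha\phi'\cdot\eta_A=\partial\phi'\cdot\eta_A=0,$$
and the outer complex is untwisted.

In general $\eta(\phi)=(p^{-1}\eta)(\phi')$. So the twisted outer complex is a twisted complex of the decomposed manifold. Repeat this along a sequence of decompositions ending in a product. The homology of a product has dimension one for every twisting, and (2) follows.
\end{proof}

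\section{Two deformations of the Floer complex}\label{sec:3}

\subsection{Twisting along arcs}

Let $\eta$ be as above, and let $c_i(\eta)$ be the sum of the coefficients of $z_i$ and $w_i$ in $\partial\eta$. Note that $\sum c_i(\eta)=0$.

\begin{prop}\label{clifford}
Suppose $c_i(\eta)\ne0$ for all $i\in I$, and choose signs $\varepsilon_i=\pm1$. Then
$$\PP_{L,\eta}=Q\prod_{i\in I}(1+u_i^{-\varepsilon_i})\qquad\text{for some }Q\ge0 .$$
\end{prop}

\begin{proof}
We may assume $I\ne\emptyset$, so $n\ge2$. Changing a sign multiplies $Q$ by a monomial, so we take all $\varepsilon_i=1$.

Let $\Psi_i$ count the index one holomorphic strips with $n_{z_i}=1$ which miss all other basepoints, with weights $s^{\eta(\phi)}$. Define $\Phi_i$ in the same way using $w_i$. Consider the ends of the moduli spaces of index two classes whose total multiplicity at the basepoints is at most two. A sphere bubble would cover all $2n$ basepoints, so there are none. A boundary degeneration covers some $D_i^\alpha$ or $D_i^\beta$. These domains have index two, so such ends occur only in the classes $D_i^\alpha,D_i^\beta\in\pi_2(\x,\x)$. Since $n\ge2$, each of these classes has an odd number of such ends \cite[Lemma 5.4 and Theorem 5.5]{OSlink}. The weights are given by
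$$\eta(D_i^\alpha)=\partial D_i^\alpha\cdot\eta=\pm c_i(\eta),\qquad \eta(D_i^\beta)=0 .$$

All other ends are broken strips. It follows that the $\Psi_i$ and $\Phi_i$ are chain maps. On the twisted homology $H$, maps with different indices commute, and
$$\Psi_i^2=\Phi_i^2=0,\qquad \Phi_i\Psi_i+\Psi_i\Phi_i=1+s^{\pm c_i(\eta)} .$$

For $i\in I$ the last scalar is invertible in $\F(s)$. Hence $\Psi_i$ is injective on $\ker\Phi_i$, and
$$H=\ker\Phi_i\oplus\Psi_i(\ker\Phi_i).$$
The map $\Psi_i$ has degree $u_i^{-1}$, so we have split off a factor $1+u_i^{-1}$. The maps with other indices preserve $\ker\Phi_i$, and we continue by induction.
\end{proof}

\subsection{Surfaces with connected boundary}

If a surface meets only one boundary torus, then every arc $\eta$ in it has $c_i(\eta)=0$. So a different deformation is needed.

\begin{prop}\label{onebdry}
Let $F\subset Y(L)$ be a connected decomposing surface of positive genus. Suppose $\partial F$ is a single curve on $T_i$ which meets each of the two sutures once. Let $\varepsilon=h_F(\mu_i)=\pm1$. Then
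$$\PP_L\ge(1+u_i^{-\varepsilon})\,\PP_F .$$
\end{prop}

The proof takes the rest of this section. Choose a diagram and a subsurface $P\cong F$ as in Theorem~\ref{juhasz}(1). Put $(z,w)=(z_i,w_i)$ if $\varepsilon=1$, and $(z,w)=(w_i,z_i)$ otherwise. The curve $c=\partial P$ is the union of two arcs $A,B$ joining $z$ to $w$. Since $h_F(\mu_j)=0$ for $j\ne i$, formulas (\ref{eq:spinc}) and (\ref{eq:depth}) give
\begin{equation}\label{eq:zw}
\dep(\y)-\dep(\x)=n_z(\phi)-n_w(\phi),\qquad\phi\in\pi_2(\x,\y).
\end{equation}
Let $\PP_k$ be the part of $\PP_L$ of depth $k$, so $\PP_0=\PP_F$. We must show that $\PP_1\ge u_i^{-\varepsilon}\PP_0$.

\begin{con}\label{diagram}
By admissibility, $\Sigma$ has an area form for which all periodic domains have signed area zero \cite[Lemma 4.12]{OSclosed}. Choose thin disk neighborhoods $V_A$ of $A$ and $V_B$ of $B$, of the same area $\delta$. Arrange that $V=V_A\cup V_B$ is an annular neighborhood of $c$, and that $V_A\cap V_B$ consists of two bigons, containing $z$ and $w$ respectively. Each of these bigons has one vertex in $P$ and one outside.

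Add the curves $\alpha_0=\partial V_B$ and $\beta_0=\partial V_A$. Add a basepoint $o\notin P\cup V$ in the region of the old diagram which contains $w$. Call the new diagram $\HH$. We take $V$ so thin that every region of $\HH$ outside $V$ has area greater than $\delta$. In $\HH$, the arc $A$ still misses the $\beta$--curves, and $B$ still misses the $\alpha$--curves.
\end{con}

\begin{lem}\label{props}
The diagram $\HH$ has the following properties.
\begin{enumerate}
\item Every periodic domain has signed area zero. In particular $\HH$ is admissible.
\item Formula (\ref{eq:zw}) holds in $\HH$, and the homology of $\HH$ in depth $k$ has Poincar\'e polynomial $(1+q^{-1})\PP_k$.
\item If $\zeta$ is an arc from $w$ to $o$, then the homology of $\HH$ twisted by $\zeta$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Write a periodic domain as $D+aV_A+bV_B$, where $\partial D$ consists of old curves. Then $n_w(D)=n_o(D)=0$. So $a+b=0$, and $D$ is a periodic domain of the old diagram. This proves (1).

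Slide $\alpha_0$ over the boundary curves of $D_i^\alpha$, and $\beta_0$ over those of $D_i^\beta$. They become small circles around $o$, which we take to meet in two points. Thus $\HH$ presents $Y(L)$ with a ball removed, and $P$ still describes $F$. By Theorem~\ref{juhasz}(2) and (\ref{eq:depth}), depth has the same meaning as before.

After the slides, the complex is the tensor product of the old complex and a complex with two generators joined by two bigons. Without twisting the bigons cancel, which gives (2). Since $\alpha_0\cdot\zeta=\pm1$, their twisted weights differ, which gives (3).
\end{proof}

We want each holomorphic strip between generators of depth at most one to determine a path in $P$. For this we choose the complex structure carefully.

Let $C=c\times[0,H]$ be a collar of $c=c\times0$ in $P$. We take it so thin that it lies in $V$, contains no intersection point, and meets the curves of $\HH$ in segments $\{\mathrm{pt}\}\times[0,H]$. The segments $\ell_z=z\times[0,H]$ and $\ell_w=w\times[0,H]$ miss all the curves. Let $\mathfrak j$ be a complex structure on $\Sigma$ for which $C$ is conformally a flat cylinder of circumference $1$ and height $H$. Put
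$$P_\tau=P-\bigl(c\times[0,\tau)\bigr),\qquad 0\le\tau\le H .$$

Call a class $\phi\in\pi_2(\x,\y)$ in $\HH$ \emph{shallow} if it is nonnegative, $\x$ and $\y$ have depth at most one, $n_z(\phi)+n_w(\phi)\le1$, and $\phi$ misses all other basepoints. There are finitely many shallow classes. If a shallow class is a concatenation of nonnegative classes, then these are shallow by (\ref{eq:zw}). No sphere or boundary degeneration can split off from a shallow class, because it would cover $o$ or both basepoints of a component.

The \emph{middle line} of a strip $v\colon[0,1]\times\mathbb R\to\Sym(\Sigma)$ is its restriction to $\frac12\times\mathbb R$. It is a path of configurations of points in $\Sigma$, running from $\x$ to $\y$. Points of a configuration are counted with multiplicity.

\begin{lem}\label{neck}
The following holds if $H$ is large enough. For each $\Sym(\mathfrak j)$--holomorphic strip $v$ in a shallow class $\phi$, there is $\tau\in(0,H)$ such that every configuration on the middle line has at most one point in $P_\tau$. If $n_z(\phi)=n_w(\phi)=0$, then none of these configurations meets $\partial P_\tau$.
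\end{lem}

\begin{proof}
The strip corresponds to a branched covering $f\colon R\to[0,1]\times\mathbb R$ and a holomorphic map $\pi\colon R\to\Sigma$, with $v=\pi\circ f^{-1}$ \cite[Lemma 3.6]{OSclosed}. A component of $R$ on which $\pi$ is constant maps to an intersection point, so its image misses $C$. We count critical points on the other components.

The number of branch points of $f$ is at most the intersection number of $\phi$ with the diagonal. This bounds the Euler characteristic from below. The Riemann--Hurwitz formula for $\pi$ then bounds the number of critical points of $\pi$, including those on $\partial R$, in terms of this intersection number and the Euler measure of $\phi$; see \cite[Section 4]{Li}. The bound depends only on $\phi$, and not on $H$.

Fix a large number $\rho$. If $H$ is large, there is therefore a $\tau$ such that $c\times[\tau-\rho,\tau+\rho]\subset C$ contains no critical value of $\pi$. The image of $\pi$ misses $\ell_z$ or $\ell_w$. So each component of the preimage of this cylinder maps isomorphically onto a rectangle $J\times[\tau-\rho,\tau+\rho]$, where $J\subset c$ is an arc with its ends on the curves of $\HH$. There are only finitely many possible arcs $J$.

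On such a rectangle, $\sigma=\operatorname{Re}f$ is a harmonic function with values in $[0,1]$. It equals $1$ on a long side lying on an $\alpha$--curve, and $0$ on a long side lying on a $\beta$--curve. Subtract the affine function on $J$ with the same boundary values, and expand in a sine series. We find that on $J\times\tau$ the difference tends to zero in $C^1$ as $\rho\to\infty$, uniformly in $v$. Thus, for large $\rho$:
\begin{itemize}
\item If $J$ contains neither $z$ nor $w$, its ends both lie in $A$ or both lie in $B$. Then $\sigma\ne\frac12$ on $J\times\tau$.
\item Otherwise $J$ contains exactly one of $z,w$, and has one end in each of $A,B$. Then $\sigma=\frac12$ at exactly one point of $J\times\tau$, and $df\ne0$ there.
\end{itemize}
There are $n_z(\phi)+n_w(\phi)$ rectangles of the second kind.

If there is none, the configurations on the middle line never meet $\partial P_\tau$. So the number of their points in $P_\tau$ is always $\dep(\x)\le1$. If there is one, they meet $\partial P_\tau$ at a single time and in a single point. Before and after this time the numbers of points in $P_\tau$ are $\dep(\x)$ and $\dep(\y)$, which are $0$ and $1$ in some order. At this time there is then no point in the interior of $P_\tau$. The lemma follows.
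\end{proof}

Fix such $H$ and $\mathfrak j$.

\begin{con}\label{local}
Since $P$ has positive genus, $\pi_1(P)$ is free on generators $a_1,b_1,\dots,a_g,b_g$ with $g\ge1$, and $c$ represents $\prod[a_l,b_l]$. Let $\EE$ be the local system on $P$ with fibre $\F[r]^2$ and holonomy
$$a_1\mapsto\begin{pmatrix}1&r\\0&1\end{pmatrix},\qquad
b_1\mapsto\begin{pmatrix}1&0\\r&1\end{pmatrix},$$
the other generators acting trivially. It becomes trivial at $r=0$. The holonomy $\mathfrak m$ around $c$ has determinant $1$ and trace $2+r^4=r^4$. Hence
\begin{equation}\label{eq:det}
\det(1+\mathfrak m^{\pm1})=r^4\ne0 .
\end{equation}

Trivialize $\EE$ over $\operatorname{int}A\times[0,H]$. For $b\in\{z,w\}$, this extends uniquely to a trivialization $\theta_b$ over the simply connected set $C-\ell_b$. Over $\operatorname{int}B\times[0,H]$, the trivializations $\theta_z$ and $\theta_w$ differ by $\mathfrak m^{\pm1}$.

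Let $\UU_b\subset\Sym(\Sigma)$ be the open set of configurations which miss $\ell_b$ and have at most one point in $P_H$. Define a local system $\EE_b$ on $\UU_b$ as follows. If a configuration has a point $x\in P_H$, the fibre is $\EE_x$. Otherwise the fibre is $\F[r]^2$. Near a configuration with a point on $\partial P_H$, identify the two descriptions using $\theta_b$.

A generator $\x$ of depth at most one lies in both $\UU_z$ and $\UU_w$. The two local systems have the same fibre $\EE_\x$ there.
\end{con}

Consider a $\Sym(\mathfrak j)$--holomorphic strip in a shallow class with $n_b=0$. By Lemma~\ref{neck} its middle line lies in $\UU_b$, so it gives a parallel transport $\EE_\x\to\EE_\y$. If $n_z=n_w=0$, the two choices of $b$ give the same map. Indeed, in depth zero both are the identity. In depth one both are the transport in $\EE$ along the path traced by the unique point in $P_\tau$.

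Now choose a generic path $\mathbf J$ of almost complex structures close to $\Sym(\mathfrak j)$, as in \cite[Section 3]{OSclosed}. If it is close enough, it has the following property.
\begin{itemize}
\item[$(*)$] For each $\mathbf J$--holomorphic strip $v$ in a shallow class $\phi$, there is a possibly broken $\Sym(\mathfrak j)$--holomorphic strip $v'$ in the class $\phi$ such that, whenever $n_b(\phi)=0$, the middle lines of $v$ and $v'$ lie in $\UU_b$ and are homotopic there relative to their ends.
\end{itemize}
Otherwise we could take a sequence of counterexamples with $\mathbf J\to\Sym(\mathfrak j)$. There are finitely many classes and there is no bubbling, so by Gromov compactness a subsequence converges to a broken strip. The middle line of the limit is a compact path in the open set $\UU_b$. The middle lines of the subsequence converge to it uniformly after reparametrization, a contradiction.

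For $k=0,1$ put $C_k=\bigoplus_{\dep(\x)=k}\EE_\x$. Define
$$\partial\colon C_k\to C_k,\qquad \Psi\colon C_0\to C_1,\qquad \Phi\colon C_1\to C_0$$
by summing the parallel transports along the index one $\mathbf J$--holomorphic strips, modulo translation, in shallow classes with $(n_z,n_w)=(0,0)$, $(1,0)$ and $(0,1)$ respectively. So $\Psi$ uses $\EE_w$ and $\Phi$ uses $\EE_z$. By $(*)$, the map $\partial$ may be computed with either.

Parallel transport is constant along a component of a one-dimensional moduli space. At a broken end it equals the composition of the two transports. The usual count of ends gives $\partial^2=0$ and $\partial\Psi=\Psi\partial$, using $\EE_w$. It gives $\partial\Phi=\Phi\partial$, using $\EE_z$. The map $\Psi$ has degree $u_i^{-\varepsilon}$.

The complex $C_0$ is the ordinary depth zero complex of $\HH$, tensored with $\F[r]^2$. At $r=0$, the complex $C_1$ becomes two copies of the ordinary depth one complex.

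\begin{lem}\label{invertible}
The map $\Phi\Psi$ is invertible over $\F(r)$.
\end{lem}

\begin{proof}
We use an area filtration, as in \cite[Section 9]{OSclosed}. By Lemma~\ref{props}(1), there is a function $\mathfrak a$ on generators such that $\mathfrak a(\x)-\mathfrak a(\x')$ is the area of any domain from $\x$ to $\x'$ which misses all basepoints.

A term of $\Phi\Psi$ comes from shallow classes $D_1\in\pi_2(\x,\y)$ and $D_2\in\pi_2(\y,\x')$, where $\x,\x'$ have depth zero, $\y$ has depth one, and $n_z(D_1)=n_w(D_2)=1$. Put $D=D_1+D_2$. Then $D-V_A$ misses all basepoints, so
$$\mathfrak a(\x)-\mathfrak a(\x')=\operatorname{area}(D)-\delta .$$
This is positive if $D$ covers a region outside $V$.

Suppose then that $D$ is supported in $V$. It has no corner in $P$. Each old curve crosses $V$ in arcs with one end in $P$, and at such an end the two quadrants outside $V$ have multiplicity zero. So $D$ has a constant multiplicity $a$ on $V_A-V_B$, and a constant multiplicity $b$ on $V_B-V_A$. At the vertex in $P$ of the bigon containing $z$, the absence of a corner gives $a+b=1$. Hence $D=V_A$ or $D=V_B$, and $\x'=\x$.

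Take $D=V_A$. The $\alpha$--arcs crossing $V_A$, including the two arcs of $\alpha_0$, cut it into a row of regions. The first contains $z$ and the last contains $w$. Each change in the multiplicity of $D_1$ along this row produces a corner in $P$. So there is exactly one change. It occurs at the arc which ends at the point of $\x$ on $\beta_0$, and $D_1,D_2$ are the two bigons into which this arc cuts $V_A$.

Conversely, every $\x$ of depth zero determines such an arc. Moving the point of $\x$ to the other end of the arc gives a generator $\y$. One of the two bigons goes from $\x$ to $\y$ and the other goes back. By (\ref{eq:zw}) the first one contains $z$. They are embedded bigons containing no other point of $\x$, so each has index one and an odd number of holomorphic representatives. The same discussion applies to $D=V_B$.

It remains to compute the transports. By $(*)$ we may use broken $\Sym(\mathfrak j)$--holomorphic strips. Their moving points stay in $D_1$, respectively $D_2$, and the remaining points lie outside $P$.

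Suppose $D=V_A$. The trivialization over $\operatorname{int}A\times[0,H]$ extends over the disk $V_A\cap P$. The extension agrees with $\theta_w$ on the connected set $D_1\cap C$, and with $\theta_z$ on the connected set $D_2\cap C$. So the total transport is the identity.

Suppose $D=V_B$. Then $\theta_w$ on $D_1\cap C$ and $\theta_z$ on $D_2\cap C$ extend to two trivializations over the disk $V_B\cap P$. Comparing them over $\operatorname{int}B\times[0,H]$, we see that the total transport is $\mathfrak m^{\pm1}$.

Thus $\Phi\Psi$ is block triangular with respect to $\mathfrak a$, with diagonal blocks $1+\mathfrak m^{\pm1}$. These are invertible by (\ref{eq:det}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{onebdry}]
Put $\lambda=1+q^{-1}$. Let $G$ be the mapping cone of $\Psi$, graded so that $C_1$ is a graded subcomplex. By Lemma~\ref{invertible}, $\Psi$ is injective on homology over $\F(r)$. Together with Lemma~\ref{props}(2), this gives
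$$\PP\bigl(C_1\otimes\F(r)\bigr)=2\lambda u_i^{-\varepsilon}\PP_0+\PP\bigl(G\otimes\F(r)\bigr).$$
Lemma~\ref{semi}, applied at $r=0$, gives
$$2\lambda\PP_1=\PP\bigl(C_1\otimes\F(r)\bigr)+\lambda f,\qquad f\ge0 .$$

Now give each class in $\partial$ and $\Psi$ the additional weight $s^{\zeta(\phi)}$. This deforms $G$ to a complex over $\F[r,s^{\pm1}]$. At $r=0$ it is acyclic over $\F(s)$, since by Lemma~\ref{props}(3) it is the cone of a map between acyclic complexes. By Lemma~\ref{semi} it is acyclic over $\F(r,s)$. Applying the lemma again, at $s=1$, we get $\PP(G\otimes\F(r))=\lambda f'$ with $f'\ge0$.

Combine the three equations and cancel $\lambda$. We find
$$2\PP_1=2u_i^{-\varepsilon}\PP_0+f+f',$$
so $\PP_1\ge u_i^{-\varepsilon}\PP_0$.
\end{proof}

\section{Proof of the main theorems}\label{sec:4}

Call a properly embedded oriented surface $S\subset X$ \emph{coherent} if it has no closed components, and its boundary on each $T_i$ consists of parallel, coherently oriented essential curves. We isotope these curves to meet the sutures minimally, and place any meridians in the interior of $R_+$. Then $S$ is a decomposing surface as in Section~\ref{sec:2}. The following statement holds in any $Y$.

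\begin{prop}\label{cube}
Let $S\subset X$ be a coherent surface. Let $I$ be a set of indices such that, for each $i\in I$, the sign $\varepsilon_i=\sgn h_S(\mu_i)$ is nonzero and one of the following holds.
\begin{enumerate}
\item[(a)] Some component of $S$ meets both $T_i$ and another boundary torus.
\item[(b)] Some component $F_i$ of $S$ has positive genus, and $\partial F_i$ is a single longitude on $T_i$.
\end{enumerate}
Then $\PP_L\ge\PP_S\prod_{i\in I}(1+u_i^{-\varepsilon_i})$.
\end{prop}

\begin{proof}
Let $I_a$ be the set of $i\in I$ which satisfy (a), and let $I_b=I-I_a$. Take the diagram of Theorem~\ref{juhasz}(3). For each $i\in I_a$ there is an arc in $P$ from a basepoint of $K_i$ to a basepoint of another component. A generic integral combination $\eta$ of these arcs has $c_i(\eta)\ne0$ for all $i\in I_a$. By Lemma~\ref{semi} and Proposition~\ref{clifford},
$$\PP_L\ \ge\ \PP_{L,\eta}=Q\prod_{i\in I_a}(1+u_i^{-\varepsilon_i}),\qquad Q\ge0 .$$

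No term of $Q$ lies above the level $O_S$, and each $u_i^{-\varepsilon_i}$ strictly lowers $h_S$. So $Q$ and $\PP_{L,\eta}$ have the same part in $O_S$. By Lemma~\ref{outer}(1) this part is $\PP_S$. Therefore
\begin{equation}\label{eq:J}
\PP_L\ \ge\ \PP_S\prod_{j\in J}(1+u_j^{-\varepsilon_j})
\end{equation}
holds for $J=I_a$.

Suppose (\ref{eq:J}) holds for some $J\subset I$, and let $i\in I_b-J$. By definition $O_S\subset O_{F_i}$. For $j\ne i$ we have $h_{F_i}(\mu_j)=0$, so $u_j$ preserves $O_{F_i}$. The right side of (\ref{eq:J}) is thus supported in $O_{F_i}$, hence it is at most $\PP_{F_i}$. Now Proposition~\ref{onebdry} gives (\ref{eq:J}) for $J\cup\{i\}$. By induction it holds for $J=I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{anyY}]
Let $S=F\cap X$, oriented so that $h_S(\mu_i)=1$ for all $i$. Then $O_S$ consists of the Spin$^c$ structures of Alexander grading $N$; see \cite[Lemmas 3.9 and 3.10, and the proof of Theorem 1.5]{Ju08}. If $K_i$ does not bound a disk component of $F$, then $i$ satisfies (a) or (b). Apply Proposition~\ref{cube} to these $m$ indices, and collect the terms of Alexander grading $N-k$.
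\end{proof}

In a homology sphere, every class is represented by a surface to which Proposition~\ref{cube} applies.

\begin{lem}\label{surface}
Suppose $Y$ is a homology sphere, $X$ is irreducible and $\partial X$ is incompressible. For each nonzero $h\in H^1(X)$ there is a coherent surface $S$ with $h_S=h$ such that $Y(L)_S$ is taut. Every $i$ with $h(\mu_i)\ne0$ satisfies (a) or (b).
\end{lem}

\begin{proof}
The existence of $S$ is standard. Take a norm minimizing surface in the given class with the fewest boundary components. Discard its closed components, which are null-homologous in $H_2(X,\partial X)$. An inessential boundary curve could be capped off, and adjacent oppositely oriented curves could be joined by an annulus. So the surface is coherent, has no disk components, and is incompressible.

It follows that $Y(L)_S$ is irreducible. Its sutures can be taken to lie in $\partial X$, and its surface $R(\gamma)$ consists of two copies of $S$ and some incompressible annuli in $\partial X$. A homologous surface of smaller norm would represent $2h$ in $X$ with norm less than twice that of $h$, which is impossible. Hence $Y(L)_S$ is taut.

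Suppose $h(\mu_i)\ne0$ and (a) fails. Let $F$ be a component of $S$ which meets $T_i$. Then $\partial F$ consists of $p\ge1$ coherently oriented curves on $T_i$. They are longitudes, because $\partial F$ is null-homologous in $X$. So $h_F(\mu_i)=\pm p$ and $h_F(\mu_j)=0$ for $j\ne i$. The meridians generate $H_1(X)$, so $h_F$ is nonzero and divisible by $p$. But $F$ is connected and nonseparating, so some loop meets it exactly once. Thus $p=1$. Since $F$ is not a disk, (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{faces}]
Taking the terms which maximize $h$ commutes with products. So by (\ref{eq:split}) and the prime decomposition of $X$, we may assume that $X$ is irreducible. If $\partial X$ is compressible, then $X$ is a solid torus and $L$ is a trivial knot. In this case, and also if $h=0$, there is nothing to prove.

Otherwise identify $h$ with the class in $H^1(X)$ such that $h(\mu_i)=h_i$, and take $S$ from Lemma~\ref{surface}. By Lemma~\ref{outer}(2) with $\eta=0$ we have $\PP_S\ne0$, so $\PP_S=\PP_L^h$. Now apply Proposition~\ref{cube}.
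\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $h=(1,\dots,1)$ in Theorem~\ref{faces}, and set all $t_i$ equal to $t$. By (\ref{eq:Ni}), $\PP_L^h$ becomes the Poincar\'e polynomial of the nonzero group $\HFK(Z,L,N)$. The product becomes $(1+q^{-1}t^{-1})^m$. Compare the coefficients of $t^{N-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
Since $L$ is nonsplit, $X$ is the connected sum of an irreducible link exterior and a homology sphere. By (\ref{eq:split}), the latter multiplies $\PP_L$ by a nonnegative polynomial in $q^{\pm1}$ whose value at $-1$ is $\pm1$. It changes neither $\Delta_L$ nor $B^*$. So we may assume that $X$ is irreducible. Then $\partial X$ is incompressible, as $n\ge2$.

Let $\eta$ be the sum of $n-1$ arcs, running from $z_1$ to $z_2,\dots,z_n$. Every $c_i(\eta)$ is nonzero. By Proposition~\ref{clifford} and Lemma~\ref{semi}, there is $W\ge0$ with
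$$\PP_L\ \ge\ \PP_{L,\eta}=W\prod_{i=1}^n(1+u_i^{-1}).$$
Twisting does not change the Euler characteristic, so $W|_{q=-1}$ is $\Delta_L$ up to a unit.

By Lemmas~\ref{surface} and \ref{outer}(2), every nonzero $h\in\mathbb Z^n$ has the same maximum on the supports of $\PP_L$ and $\PP_{L,\eta}$. So these polynomials have the same Newton polytope, that is,
$$\operatorname{Newton}(W)+[-1,0]^n=\tfrac12B^*+[-\tfrac12,\tfrac12]^n .$$
Hence $\operatorname{Newton}(W)$ is a translate of $\frac12B^*$. The sum of the coefficients of $W$ is therefore at least $\|\Delta_L\|$, and at least the number of vertices of $B^*$. Setting all variables equal to $1$ gives the last inequality.
\end{proof}

\section{Torus links}\label{sec:5}

We finish by showing that Theorem~\ref{main} is sharp for every number of components, even for nonsplit links in $S^3$.

\begin{prop}\label{torus}
Let $n\ge1$ and $p\ge2$. Let $L$ be the positive torus link $T(np,n(p+1))$, and let $N=(n-\chi(L))/2$. Then
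$$\dim\HFK(S^3,L,N-k)=\binom nk\qquad\text{for }0\le k<np .$$
\end{prop}

\begin{proof}
The link $L$ is the link of the plane curve singularity $\prod_{i=1}^n(x^p-c_iy^{p+1})=0$, where the $c_i$ are distinct and nonzero. Let $\mathcal S\subset\mathbb Z^n_{\ge0}$ be its semigroup, which consists of the vectors of finite vanishing orders of holomorphic germs along the $n$ branches. A germ which vanishes at the origin has order at least $p$ on every branch. So each nonzero $v\in\mathcal S$ has coordinate sum $|v|\ge np$.

By a theorem of Gorsky and N\'emethi \cite{GN}, there is a multigrading $a$ such that $HFL^-(L,a-v)=0$ for $v\notin\mathcal S$, and $HFL^-(L,a)\cong\F$. The complex $\widehat{CFL}$ is the quotient of the free complex $CFL^-$ by $U_1,\dots,U_n$, where $U_i$ lowers the $i$th Alexander grading by one. So there is a spectral sequence
$$\bigoplus_{e\in\{0,1\}^n}HFL^-(L,a-v+e)\ \Longrightarrow\ \HFL(L,a-v).$$
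Suppose $|v|<np$. Then the left side has dimension one if $v\in\{0,1\}^n$, and is zero otherwise. It follows that $N=|a|$, and the result follows by summing over $|v|=k$.
\end{proof}

\begin{rem}
Theorem~\ref{faces} cannot be extended to all knots in all 3--manifolds. The dual knot of $+5$--surgery on the right-handed trefoil has an exterior with incompressible boundary. Its knot Floer homology has dimension one over each Spin$^c$ structure of the lens space, so no two gradings in its support differ by a meridian.

We have not treated fields of characteristic other than two. We also do not know the best bound on the total dimension in terms of $n$ alone. A connected sum of $n-1$ Hopf links has $\dim\HFL=4^{n-1}$, and one may ask whether any nonsplit $n$--component link has less. By Theorem~\ref{global}, such a link would have $\|\Delta_L\|<2^{n-2}$, and $B^*$ would have fewer than $2^{n-2}$ vertices.
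\end{rem}

\end{document}
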